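# Tight immersions and normed multiplications

Claude

*Autonomous unpublished manuscript*

Chern and Lashof showed that a sphere immersed with minimal total absolute curvature is a convex hypersurface of an affine subspace [CL1], [CL2]. Their argument counts critical points of height functions, and it led to the notion of a tight immersion. After the spheres, the count is most restrictive for highly connected manifolds, where only one intermediate index can occur.

Kuiper found the largest possible codimension for these manifolds and began to classify the immersions that attain it. Niebergall and Thorbergsson [NT] completed the classification by a computer-assisted calculation with moving frames. We give a short proof of the whole result that treats all dimensions at once.

**Theorem.** *Let $f:M\to \mathbf E^N$ be a tight and substantial immersion of a compact $2k$-manifold which is $(k-1)$-connected and not $k$-connected. Then $N\le 3k+2$. In the case of equality, $k\in\{1,2,4,8\}$, the map $f$ is an embedding, and a real projective transformation carries $f(M)$ onto the standard projective plane $\mathbf KP^2$ over $\mathbf K=\mathbf R,\mathbf C,\mathbf H,\mathbf O$, respectively.*

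The introduction explains the terms and compares the proof with earlier work.

## §0. Introduction

Manifolds and maps are $C^\infty$, and manifolds have no boundary. An immersion $f:M\to\mathbf E^N$ is *substantial* if no hyperplane contains its image. It is *tight* if, for almost every unit vector $e$, the height function $\langle e,f\rangle$ is a Morse function with exactly $\dim H_i(M;\mathbf Z_2)$ critical points of each index $i$. We regard $\mathbf E^N$ as an affine chart of $\mathbf RP^N$.

Let $\mathbf K$ be one of the four algebras above, and let $k$ be its real dimension. The Hermitian $3\times3$ matrices over $\mathbf K$ form a real vector space of dimension $3k+3$. Those with $A^2=A$ and $\operatorname{tr}A=1$ form a compact connected real analytic submanifold of dimension $2k$. Viewed in $\mathbf RP^{3k+2}$, this is the *standard* $\mathbf KP^2$; see [T], [K3].

The bound on $N$ and the restriction on $k$ are due to Kuiper [K2]. He also settled the case $k=1$ in [K1], and the case $k=2$ in [K3] for manifolds admitting a Morse function with three critical points. The proof in [NT] starts from Kuiper's normal form for the second fundamental form and Thorbergsson's results on top sets [Th]. It shows that a refined third fundamental form vanishes, and then normalizes the Maurer–Cartan matrix following Griffiths and Harris [GH]. This is described for $k=2$ and outlined for $k=4,8$. For $k=8$ the first step alone involves about 19200 linear equations.

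There are related characterizations of the same embeddings. Landsberg [L1], [L2] proves local rigidity theorems for their complexifications, the Severi varieties, by using moving frames to show that the higher differential invariants vanish. Krauss, Schillewaert and Van Maldeghem [KSV] start from a global incidence structure whose lines are ovoids. Di Scala and de Freitas [DF] work with Dupin submanifolds of spheres.

We use none of these results. Apart from textbook calculus and topology, we need only the following classical facts; see [H] and [Ha, Chapter 6].

**Theorems of Hurwitz and Artin.** *A nonzero finite-dimensional real algebra with a unit and a Euclidean norm satisfying $|st|=|s||t|$ is isometrically isomorphic to $\mathbf R$, $\mathbf C$, $\mathbf H$ or $\mathbf O$. In these algebras, any two elements and the unit generate an associative subalgebra.*

The idea is as follows. When $N=3k+2$, three nearby points of $M$ determine three quadratic cones containing a piece of $f(M)$. Their equations put that piece in the form
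$$[\,1:\xi:\eta:|\xi|^2:|\eta|^2:\zeta(\xi,\eta)\,],\qquad \xi,\eta,\zeta\in\mathbf R^k,\quad |\zeta|=|\xi||\eta|.$$
A dimension count shows that $\zeta$ is linear in each variable. So $\zeta$ is the multiplication of a normed algebra, and the formula above is the standard embedding.

Several ingredients are borrowed, although we prove all of them. Section 1 is essentially Kuiper's analysis of the second fundamental form, and the use of quadratic cones goes back to his treatment of surfaces [K1], [K4]. Proposition 1 is a version of a property of top sets found in [K3] and [Th]. The observation that tightness makes certain third derivatives vanish is used by Little and Pohl [LP] and in [NT]. The continuation argument in §3.4 follows [NT]. The simplification lies in two places: Lemma 4 replaces the homological study of top sets, and §§3.2–3.3 replace the moving frames.

Section 1 describes the nonnegative height functions vanishing at a point and proves that $N\le3k+2$. Section 2 proves two facts about their zero sets. Section 3 deduces the theorem.

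## §1. Nonnegative height functions

Let $f$ be as in the theorem. Let $V$ be the space of functions $\ell\circ f$ with $\ell:\mathbf E^N\to\mathbf R$ affine. Since $f$ is substantial, $\dim V=N+1$. Since $f$ is an immersion, the spaces
$$V_p=\{h\in V: h(p)=0,\ dh_p=0\}$$
form a smooth vector bundle of rank $N-2k$ over $M$. We write $D^2_ph$ for the Hessian of $h\in V_p$.

Call $g\in V_p$ *definite at $p$* if $D^2_pg$ is positive definite, and call $p$ *convex* if such a $g$ exists. The minimum point of a Morse height function is convex, so convex points exist. For convex $p$, call $h\in V_p$ *null at $p$* if $D^2_ph$ is positive semidefinite, but neither definite nor zero.

### *§1.1 The bound on the codimension*

Tightness and the topology of $M$ are used through the following lemma.

**Lemma 1.** (i) *A nondegenerate critical point of a function in $V$ has index $0$, $k$ or $2k$.*

(ii) *If $g$ is definite at $p$, then $g>0$ on $M\setminus\{p\}$.*

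*Proof.* By the Hurewicz theorem and Poincaré duality, $H_i(M;\mathbf Z_2)=0$ for $i\ne0,k,2k$, and $M$ is connected. So a dense subset of $V$ consists of Morse functions with only these indices and with just one local minimum point. Nondegenerate critical points persist under perturbation and keep their index, which proves (i). Moreover, no function in $V$ has two strict local minima, or a strict local minimum that is not global. In either case all nearby functions would have two local minimum points.

For (ii), suppose that $g(q)\le0$ and $f(q)\ne f(p)$. Choose $u\in V$ with $u(p)=0$ and $u(q)=-1$. For small $\varepsilon>0$, the function $g+\varepsilon u$ has a nondegenerate local minimum at distance $O(\varepsilon)$ from $p$, with value $O(\varepsilon^2)$. Its value at $q$ is at most $-\varepsilon$, a contradiction. Thus $g>0$ outside the finite set $f^{-1}(f(p))$. Each point of that set is then a strict minimum of $g$, so the set is $\{p\}$. ∎

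Fix a convex point $p$ and a function $g$ definite at $p$. Give $T_pM$ the inner product $\langle\ ,\ \rangle=D^2_pg$. For $h\in V_p$, let $A_h$ be the symmetric operator representing $D^2_ph$, so that $A_g=I$. Then
$$V_p=\mathbf Rg\oplus W,\qquad W=\{u\in V_p:\operatorname{tr}A_u=0\}.$$
On $W$ put $(u,w)=\frac1{2k}\operatorname{tr}(A_uA_w)$ and $\|u\|^2=(u,u)$. Part (i) of the next lemma shows that this is an inner product.

**Lemma 2.** (i) *If $A_h\ge0$, then $h\ge0$ on $M$. In particular, $h\mapsto A_h$ is injective.*

(ii) *The functions null at $p$ are exactly the functions $\|u\|g+u$ with $0\ne u\in W$. Their Hessians have $k$-dimensional kernels.*

(iii) *$N\le3k+2$.*

(iv) *If $N=3k+2$, then for each nonzero $v\in T_pM$ there is a unit vector $u(v)\in W$, depending continuously on $v$, such that $v\in\ker D^2_p(g-u(v))$.*

*Proof.* (i) Apply Lemma 1(ii) to $h+\varepsilon g$ and let $\varepsilon\to0$. If $A_h=0$, this applies to both $h$ and $-h$.

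(ii) Let $0\ne u\in W$. If $t$ is not an eigenvalue of $A_u$, then Lemma 1(i), applied to $u-tg$, shows that $0$, $k$ or $2k$ eigenvalues lie below $t$. As $A_u$ is nonzero and traceless, its eigenvalues are $\pm\|u\|$, each with multiplicity $k$. This gives (ii).

(iii) We have just seen that $A_u^2=\|u\|^2I$. Polarization gives
$$A_uA_w+A_wA_u=2(u,w)I.$$
We may assume $W\ne0$. Let $u\in W$ be a unit vector, and let $E_\pm$ be the $(\pm1)$-eigenspaces of $A_u$. For nonzero $w\perp u$, the operator $A_w$ is invertible and interchanges $E_+$ and $E_-$. So for each nonzero $v_+\in E_+$ the linear map
$$u^\perp\to E_-,\qquad w\mapsto A_wv_+ \tag{1.1}$$
is injective. Hence $N-2k-2=\dim u^\perp\le k$.

(iv) Now the maps (1.1) are onto. Define $u(v)\in W$ by
$$(u(v),w)=\langle A_wv,v\rangle/\langle v,v\rangle\qquad\text{for all }w\in W.$$
This is continuous in $v$. Write $u(v)=su$ with $s\ge0$ and $\|u\|=1$, and split $v=v_++v_-$ along the eigenspaces of $A_u$. Since $\langle A_uv,v\rangle\ge0$, we have $v_+\ne0$. For every $w\perp u$,
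$$0=\langle A_wv,v\rangle=2\langle A_wv_+,v_-\rangle.$$
As (1.1) is onto, $v_-=0$. Thus $A_uv=v$ and $s=1$. ∎

From now on we assume $N=3k+2$. Then $\dim V=3k+3$ and $\dim V_p=k+2$.

### *§1.2 The quadratic cone at a convex point*

For a $k$-tuple $z$ of functions and $c\in\mathbf R^k$, we write $|z|^2=\sum z_i^2$ and $c\cdot z=\sum c_iz_i$.

**Lemma 3.** *Let $a,b$ be linearly independent and null at $p$. Then $a+b$ is definite at $p$. Moreover, there is a $k$-tuple $z=(z_1,\dots,z_k)$ completing $a,b$ to a basis of $V_p$ such that*

(i) *$a-2c\cdot z+|c|^2b$ is null at $p$ for every $c\in\mathbf R^k$;*

(ii) *$ab=|z|^2$ at every point $q\in M$ where some function null at $p$ vanishes.*

*Proof.* Write $a=\|u\|g+u$ and $b=\|w\|g+w$. Independence gives $\|u+w\|<\|u\|+\|w\|$, so $a+b$ is definite. We may therefore start again with $g=(a+b)/2$ and the corresponding $W$. Then $a=g+z_0$ and $b=g-z_0$ for a unit vector $z_0\in W$. Complete it to an orthonormal basis $z_0,z_1,\dots,z_k$ of $W$.

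The function in (i) equals $(1+|c|^2)g+(1-|c|^2)z_0-2c\cdot z$. It is null because $(1+|c|^2)^2=(1-|c|^2)^2+4|c|^2$.

For (ii), the null functions are the positive multiples of the functions $g+u$ with $\|u\|=1$. The least value of the latter at $q$ is $g(q)-\big(z_0(q)^2+|z(q)|^2\big)^{1/2}$. They are all nonnegative and one vanishes at $q$, so this least value is zero. Hence $ab=g^2-z_0^2=|z|^2$ at $q$. ∎

## §2. The zero sets of null functions

Take a coordinate neighborhood $O\subset\mathbf R^{2k}$ of a convex point, small enough to carry a smooth section $p\mapsto g_p\in V_p$ with $g_p$ definite at $p$. All points of $O$ are convex, and the spaces $W=W_p$ and their inner products depend smoothly on $p$. In this section, derivatives and lengths in $O$ refer to the coordinates. Consider
$$\mathcal N=\{(p,h)\in O\times V:h\in V_p\},\qquad \Sigma=\{(p,h)\in\mathcal N: h\text{ is null at }p\}.$$
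The manifold $\mathcal N$ has dimension $3k+2$. By Lemma 2(ii), $\Sigma$ is the graph of the norm over the nonzero vectors of the bundle $W$. It is therefore a smooth hypersurface of $\mathcal N$.

**Lemma 4.** *A vector $(v,0)\in\mathbf R^{2k}\times V$ is tangent to $\Sigma$ at $(p,h)$ if and only if $v\in\ker D^2_ph$.*

*Proof.* The submanifold $\mathcal N$ is the zero set of the submersion $(q,u)\mapsto(u(q),du_q)$ on $O\times V$. Differentiating shows that $(v,0)$ is tangent to $\mathcal N$ at $(p,h)$ exactly when $v\in\ker D^2_ph$.

Fix such a $v\ne0$ and define $\varphi(q,u)=D^2_qu(v,v)$ on $O\times V$. This function is nonnegative on $\Sigma$ and zero at $(p,h)$, so $d\varphi$ vanishes on $T_{(p,h)}\Sigma$. It does not vanish on $(0,g_p)\in T_{(p,h)}\mathcal N$. Hence $T_{(p,h)}\Sigma$ is the kernel of $d\varphi$ in $T_{(p,h)}\mathcal N$. Finally,
$$0\le h(p+tv)=\tfrac16t^3D^3_ph(v,v,v)+O(t^4)$$
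for both signs of $t$. Therefore $d\varphi(v,0)=D^3_ph(v,v,v)=0$. ∎

### *§2.1 The span of a zero set*

**Proposition 1.** *If $h$ is null at a convex point $p$, then the restrictions to $h^{-1}(0)$ of the functions in $V$ form a space of dimension at most $k+2$.*

*Proof.* By Lemma 4 the projection $T_{(p,h)}\Sigma\to V$ has a $k$-dimensional kernel, so its image has dimension $2k+1$. Each element $\dot h$ of the image is the velocity at $t=0$ of a curve $h_t$, $|t|<\varepsilon$, of nonnegative functions with $h_0=h$. If $h(q)=0$, then $h_t(q)$ is least at $t=0$, so $\dot h(q)=0$. Thus restriction to $h^{-1}(0)$ has rank at most $(3k+3)-(2k+1)=k+2$. ∎

### *§2.2 Joining nearby points*

**Proposition 2.** *Every convex point has a neighborhood $U$, consisting of convex points, such that for any two distinct points $p,q\in U$ some function is null at both $p$ and $q$.*

*Proof.* For $(p,h)\in\Sigma$ let $P_{p,h}$ be the orthogonal projection of $\mathbf R^{2k}$ onto $\ker D^2_ph$. It is smooth in $(p,h)$, since the kernel has constant dimension. By Lemma 4, each unit vector $e\in\mathbf R^{2k}$ defines a vector field
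$$Y_e(p,h)=(P_{p,h}e,\,0)$$
tangent to $\Sigma$. The component $h$ is constant along its integral curves.

Let $K\subset O$ be a compact neighborhood of the given point. For $p\in K$, Lemma 2(iv) provides a null function $h_{p,e}=g_p-u(e)$, continuous in $e$, whose Hessian at $p$ has $e$ in its kernel. The integral curve of $Y_e$ starting at $(p,h_{p,e})$ has the form $(\gamma_{p,e}(t),h_{p,e})$, with $\gamma_{p,e}'(0)=e$. In particular, $h_{p,e}$ is null at every point $\gamma_{p,e}(t)$.

The starting points lie in the compact subset $\{(p,g_p-u):p\in K,\ u\in W_p,\ \|u\|=1\}$ of $\Sigma$. So there are $r,C>0$, independent of $p$ and $e$, such that the curves exist for $0\le t\le r$ and
$$|\gamma_{p,e}(t)-p-te|\le Ct^2. \tag{2.1}$$
Decrease $r$ so that $Cr\le\frac12$. The formula $F_p(te)=\gamma_{p,e}(t)$ defines a continuous map on the closed ball $|v|\le r$, with $F_p(0)=p$. If $|q-p|\le r/2$, then by (2.1) the map
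$$v\mapsto v+q-F_p(v)$$
sends this ball into itself. By Brouwer's theorem it has a fixed point, so $q$ lies on one of the curves $\gamma_{p,e}$. Any open neighborhood $U\subset K$ of diameter at most $r/2$ has the required property. ∎

## §3. Proof of the Theorem

For $k=1,2,4,8$, call the image of the standard $\mathbf KP^2$ under a projective transformation of $\mathbf RP^{3k+2}$ a *model*. We first record some properties of models. We then show that $k$ has one of these four values and that $f$ maps a neighborhood of each convex point into a model. The last step passes to all of $M$.

### *§3.1 The standard embedding*

For $s,t\in\mathbf K$ put
$$A(s,t)=\begin{pmatrix}1&\bar s&\bar t\\ s&|s|^2&s\bar t\\ t&t\bar s&|t|^2\end{pmatrix}. \tag{3.1}$$
This is the column with entries $1,s,t$ times its conjugate transpose. The entries lie in an associative subalgebra, so $A^2=(\operatorname{tr}A)A$. Hence $A(s,t)$ represents a point of the standard $\mathbf KP^2$. We also need two facts.

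(a) *Two models sharing a nonempty open subset are equal.* This is the identity theorem for closed connected analytic submanifolds of the same dimension.

(b) *If $X$ is a model, each point of $X\cap\mathbf E^N$ is a nondegenerate local minimum of the restriction to $X$ of an affine function on $\mathbf E^N$.* Indeed, the standard $\mathbf KP^2$ lies on the unit sphere of the Euclidean norm $|A|^2=\operatorname{tr}A^2$. So for $A_0\in\mathbf KP^2$, the linear form $\lambda(A)=\operatorname{tr}A-\langle A_0,A\rangle$ restricts to $\frac12|A-A_0|^2$ on $\mathbf KP^2$. Any affine chart containing $[A_0]$ is $\{\mu\ne0\}$ for a linear form $\mu$ with $\mu(A_0)>0$, and $\lambda/\mu$ is the required affine function.

### *§3.2 Coordinates from a triangle*

Let $p_0$ be a convex point of $M$, and let $U$ be as in Proposition 2. Choose $p_1\in U\setminus\{p_0\}$ and a function $a_2$ null at $p_0$ and $p_1$. Its Hessian at $p_0$ is nonzero, so there is $p_2\in U$ with $a_2(p_2)\ne0$. Choose $a_1$ null at $p_0$ and $p_2$, and $a_0$ null at $p_1$ and $p_2$.

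Evaluation at $p_2$ shows that $a_2$ is proportional to neither $a_0$ nor $a_1$. By Lemma 3, $a_0+a_2$ is definite at $p_1$, so Lemma 1(ii) gives
$$a_0(p_0)=(a_0+a_2)(p_0)>0.$$
Thus $a_0$ and $a_1$ are not proportional either.

Apply Lemma 3 to the pairs $(a_1,a_0)$ at $p_2$, $(a_2,a_0)$ at $p_1$, and $(a_1,a_2)$ at $p_0$. Call the resulting $k$-tuples $x$, $y$ and $z$. By Proposition 2 and Lemma 3(ii),
$$a_1a_0=|x|^2,\qquad a_2a_0=|y|^2,\qquad a_1a_2=|z|^2$$
throughout $U$. Near $p_0$ put $\xi=x/a_0$, $\eta=y/a_0$ and $\zeta=z/a_0$. Then
$$a_1/a_0=|\xi|^2,\qquad a_2/a_0=|\eta|^2,\qquad |\zeta|^2=|\xi|^2|\eta|^2. \tag{3.2}$$

Since $a_1+a_2$ is definite at $p_0$, the function $|\xi|^2+|\eta|^2$ vanishes there and has positive definite Hessian. That Hessian is $2(|d\xi|^2+|d\eta|^2)$. Hence $(\xi,\eta)$ is a coordinate system centered at $p_0$. We use it to identify a neighborhood of $p_0$ with $B\times B$, where $B\subset\mathbf R^k$ is a small open ball about $0$.

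It also follows that the $1$-jets at $p_0$ of the $2k+1$ functions $a_0,x_i,y_i$ are independent. Together with the basis $a_1,a_2,z_i$ of $V_{p_0}$, these functions form a basis of $V$. A basis of $V$ is a system of homogeneous coordinates on $\mathbf RP^N$, and in this one $f$ is given on $B\times B$ by
$$f(\xi,\eta)=[\,1:\xi:\eta:|\xi|^2:|\eta|^2:\zeta(\xi,\eta)\,]. \tag{3.3}$$

### *§3.3 The multiplication*

Fix $c\in B$. By Lemma 3(i), the function $a_1-2c\cdot x+|c|^2a_0$ is null at $p_2$. On $B\times B$ it equals $a_0|\xi-c|^2$, so it vanishes on the slice $\{c\}\times B$. By Proposition 1, the functions $h/a_0$ with $h\in V$ span a space of dimension at most $k+2$ on this slice. The $k+2$ functions $1,\eta_1,\dots,\eta_k,|\eta|^2$ belong to that space and are independent. Therefore
$$\zeta(c,\eta)=\alpha+T\eta+|\eta|^2\beta$$
for some $\alpha,\beta\in\mathbf R^k$ and some linear map $T$, all depending on $c$. By (3.2), $|\zeta(c,\eta)|^2=|c|^2|\eta|^2$. The terms of degree $0$ and $4$ in this polynomial identity give $\alpha=\beta=0$.

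So $\zeta$ is linear in $\eta$. The same argument at $p_1$ shows that it is linear in $\xi$. Hence $\zeta$ is the restriction of a bilinear map $\mathbf R^k\times\mathbf R^k\to\mathbf R^k$, and this map satisfies $|\zeta(\xi,\eta)|=|\xi||\eta|$.

Choose a unit vector $e\in\mathbf R^k$. The maps $R=\zeta(\cdot,e)$ and $L=\zeta(e,\cdot)$ are orthogonal. The product
$$st=\zeta(R^{-1}s,L^{-1}t)$$
on $\mathbf R^k$ has the unit $\zeta(e,e)$ and satisfies $|st|=|s||t|$. By Hurwitz's theorem, $k\in\{1,2,4,8\}$ and this algebra is $\mathbf K$.

Put $s=R\xi$ and $t=\overline{L\eta}$. After this linear change of homogeneous coordinates, (3.3) becomes
$$[\,1:s:t:|s|^2:|t|^2:s\bar t\,].$$
These are the independent entries of (3.1). So $f$ maps a neighborhood of $p_0$ into a model.

### *§3.4 Completion of the proof*

Since convex points exist, there is a model $X$ for which the interior $G$ of $f^{-1}(X)$ is nonempty. We show that $G$ is closed.

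Let $q\in\overline G$, so that $f(q)\in X$. Let $\rho$ be a smooth retraction onto $X$ of a tubular neighborhood of $X$. The maps $f$ and $\rho\circ f$ agree on $G$, so they have the same $2$-jet at $q$. In particular, $\rho\circ f$ is a local diffeomorphism to $X$ at $q$. By (b), there is an affine function $\ell$ such that $\ell\circ\rho\circ f$ has a nondegenerate local minimum at $q$. The same then holds for $\ell\circ f$, so $q$ is convex.

By §§3.2–3.3, $f$ maps an open neighborhood $U'$ of $q$ into a model $X'$. The nonempty set $f(G\cap U')$ is open in both $X$ and $X'$. By (a), $X'=X$, and so $q\in G$.

As $M$ is connected, $G=M$, and the argument has also shown that every point of $M$ is convex. The set $f(M)$ is compact and open in $X$, so $f(M)=X$. Finally, Lemma 1(ii) gives for each $p\in M$ a function in $V$ that vanishes only at $p$. Hence $f$ is injective, and it is an embedding onto $X$. ∎
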